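# Shellability, Chow rings and $e$-positivity for weighted hypergraph posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila Ramirez, Carrillo and González D'León proved that the Möbius function of the poset of weighted hypergraphs computes $h$-vectors of nestohedra. We prove that every interval of this poset is shellable. We also identify the homology of its maximal intervals, equivariantly and up to a sign character, with the cohomology of the toric variety of the nestohedron. The Möbius formula and the identification of homology extend to Chow rings of all polymatroids with arbitrary building sets. With several weights, the Möbius function gives a symmetric function that is Schur positive for all hypergraphs and $e$-positive for flag ones. The same method proves the $e$-positivity conjecture of González D'León and Wachs for weighted bond posets of arbitrary graphs.

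## 1. Introduction

### 1.1 Previous results

Let $H$ be a connected hypergraph on $V$. Repeated and singleton hyperedges are allowed. Let $\mathcal B(H)$ be its building set of connected vertex sets. Let $h_H(t)=\sum h_it^i$ be the $h$-polynomial of its nestohedron, and $X_H$ the toric variety of that polytope.

Avila Ramirez, Carrillo and González D'León [ACG] defined a poset $\mathbb{WH}(H)$ with maximal elements $H^0,\dots,H^{|V|-1}$. Their main theorem is the numerical identity
$$\mu(\hat0,H^i)=(-1)^{|H|}h_i. \tag{1}$$

The closest other results are these.

* Shareshian and Wachs [SW] proved that the weighted Boolean algebra is shellable. They identified its homology, up to sign, with the cohomology of the permutohedral variety.
* González D'León and Wachs [GW], extending the case of complete graphs [G], proved that multiweighted bond posets of **chordal** graphs are shellable. They deduced that the signless Möbius symmetric function is $e$-positive for these graphs, and conjectured $e$-positivity for all graphs.
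* Hilbert series of Chow rings with arbitrary building sets have formulas in terms of nested sets [FY, PP, MC] and characteristic polynomials [EFMPV].

### 1.2 Definitions

A *building set* on a finite set is a family of nonempty subsets that contains the singletons and is closed under unions of intersecting members.

A *system* $(E,\rho,\mathcal C)$ consists of a loopless integer polymatroid $\rho$ on a finite set $E$ and a building set $\mathcal C$ on $E$. Members of $\mathcal C$ are called *connected*. The *components* of $S\subseteq E$ are its maximal connected subsets. We require that $\rho(S)$ be the sum of the ranks of the components of $S$, and we put
$$r(S)=\rho(S)-\#\{\text{components of }S\}.$$
We write $\operatorname{cl}$ for polymatroid closure. There are two main examples.

**(H) Hypergraphs.** Here $E=H$ and $\rho(S)=|\bigcup S|$. A nonempty set of hyperedges is connected if its intersection graph is connected.

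**(P) Polymatroids with building sets.** Let $\mathcal G$ be a geometric building set of flats of $\rho$. This means that if $G_1,\dots,G_m$ are the maximal members of $\mathcal G$ inside a flat $F$, then the join map $\prod[\emptyset,G_j]\to[\emptyset,F]$ is an isomorphism and $\rho(F)=\sum\rho(G_j)$.

We assume $\operatorname{cl}(e)\in\mathcal G$ for all $e$. This is automatic for matroids. In general, deleting the other elements does not change the ranked lattice of flats, because all join-irreducible flats lie in $\mathcal G$. Put $\mathcal C=\{S:\operatorname{cl}S\in\mathcal G\}$. If $F=\operatorname{cl}S$, the components of $S$ are the sets $S\cap G_j$, and their closures are the $G_j$. So this is a system.

**The weighted poset.** For $k\ge1$, the elements of $W_k$ are the pairs $(S,w)$, where $S\subseteq E$ and $w$ assigns to each component $C$ of $S$ a vector $w(C)\in\mathbb N^k$ with coordinate sum $r(C)$. We set $(S,w)\le(T,u)$ if $S\subseteq T$ and
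$$\sum_{C\subseteq D}w(C)\le u(D)\quad\text{coordinatewise, for every component $D$ of $T$.}$$
If $E$ is connected, the maximal elements of $W_2$ are $E^i=(E,(i,r(E)-i))$. In case (H), $W_2=\mathbb{WH}(H)$.

**The bond poset.** For a graph $\Gamma$ on $V$, the poset $\Pi_k(\Gamma)$ of [GW] consists of the partitions of $V$ into connected parts, where each part $B$ carries a vector in $\mathbb N^k$ with sum $|B|-1$. The order is refinement together with the same inequality on weights.

**Chow rings.** A set $M$ of connected flats is a *nested set of flats* if no union of two or more pairwise incomparable members has connected closure. It is a forest under inclusion. Let $\delta_M(G)$ be $\rho(G)$ minus the sum of the ranks of the children of $G$. The *FY monomials* are
$$\prod_{G\in M}z_G^{m_G},\qquad 1\le m_G<\delta_M(G).$$
Let $A^i$ be the rational vector space on the FY monomials of degree $i$. Automorphisms of the system permute this basis.

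In case (P), these monomials are a basis of the Chow ring of $(\rho,\mathcal G)$, by [FY], [PP] and [CHLSW, Cor. 4.4]. So $A^i$ is its degree $i$ part. In case (H), the map $G\mapsto\bigcup G$ identifies them with the FY monomials of the Boolean matroid on $V$ with building set $\mathcal B(H)$. So $A^i=H^{2i}(X_H;\mathbb Q)$ by [FY], and $\dim A^i=h_i$.

### 1.3 New results

For an automorphism $g$, let $\mu^g$ be the Möbius function of the subposet of $W_2$ fixed by $g$. Let $\operatorname{cyc}(g)$ be the number of cycles of $g$ on $E$.

**Theorem A.** For every system with $E$ connected and every automorphism $g$,
$$\mu^g(\hat0,E^i)=(-1)^{\operatorname{cyc}(g)}\operatorname{tr}(g\mid A^i).$$

Identity (1) is the case (H) with $g=1$.

**Theorem B.**

1. For every hypergraph and every $k$, all intervals of $W_k$ are pure and shellable. The same holds for $\Pi_k(\Gamma)$, for every graph $\Gamma$. In particular, $(\hat0,H^i)$ is homotopy equivalent to a wedge of $h_i$ spheres of dimension $|H|-2$.
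2. In case (P) with $E\in\mathcal G$, the reduced homology of $(\hat0,E^i)$ over any field is concentrated in degree $|E|-2$.
3. In cases (H) and (P) with $E$ connected, there is an isomorphism of representations of the automorphism group
$$\widetilde H_{|E|-2}\big((\hat0,E^i);\mathbb Q\big)\cong A^i\otimes\operatorname{sgn}_E .$$

The Boolean matroid with its maximal building set gives the isomorphism of [SW]. For another example, take the graphic matroid of $K_n$ with its minimal building set. Then $W_2$ consists of graphs on $[n]$ in which each component with $m\ge2$ vertices has a weight in $\{0,\dots,m-2\}$. The Chow ring is the cohomology of $\overline{\mathcal M}_{0,n+1}$ [DP, FY], so the homology in part 3 is $H^{2i}(\overline{\mathcal M}_{0,n+1})\otimes\operatorname{sgn}^{\otimes n}$.

For a hypergraph $H$, and for a graph $\Gamma$ with $\kappa$ components, define
$$\Phi_H=(-1)^{|H|}\sum_{y\in\max W_k}\mu(\hat0,y)\,\mathbf x^{y},\qquad 
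\Psi_\Gamma=(-1)^{|V|-\kappa}\sum_{y\in\max \Pi_k(\Gamma)}\mu(\hat0,y)\,\mathbf x^{y}.$$
The exponent of $\mathbf x^y$ is the total weight of $y$. Letting $k\to\infty$ gives symmetric functions. By (1), $\Phi_H(t,1,0,\dots)=h_H(t)$.

A building set is *flag* if, whenever a member is partitioned into two or more members, some two of these have their union in the building set. Equivalently, its nestohedron is flag. Building sets of graphs are flag.

**Theorem C.**

1. $\Psi_\Gamma$ is $e$-positive for every graph $\Gamma$.
2. $\Phi_H$ depends only on $\mathcal B(H)$, and is Schur positive for every hypergraph $H$.
3. $\Phi_H$ is $e$-positive if $\mathcal B(H)$ is flag.

Part 1 is the conjecture of [GW]. In two variables it shows that the signless Möbius polynomial of every graph is $\gamma$-positive, which [GW] proved for chordal graphs. Part 3 lifts to symmetric functions Volodin's theorem [V] that flag nestohedra are $\gamma$-positive. Flagness cannot be omitted: a single hyperedge of size three gives the complete symmetric function of degree two.

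## 2. Proof of Theorem A

The restriction $\rho|_S$ is the direct sum of its restrictions to the components of $S$. Hence components of flats are flats.

Take an antichain in a nested set of flats $M$, and let $F$ be the closure of its union. Each component of $F$ is the closure of the union of the antichain members it contains. By nestedness, it equals one of them. It follows that
$$\delta_M(G)\ge1,\qquad \sum_{G\in M}\delta_M(G)=\rho\Big(\bigcup M\Big). \tag{2}$$

Every $S\subseteq E$ inherits a system by restriction. For $g$-stable $S$, define two polynomials:

* $a_S(t)$ counts the $g$-fixed FY monomials of this system by degree;
* $m_S(t)=\sum_w\mu^g(\hat0,(S,w))\,t^{\|w\|}$, where $w$ ranges over the $g$-fixed weightings and $\|w\|$ is the total of the first coordinates.

Put $\varepsilon_S=(-1)^{\operatorname{cyc}(g|_S)}$. We prove $m_E=\varepsilon_Ea_E$ for all systems and automorphisms, by induction on $|E|$. The empty case is trivial.

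Suppose $E$ is disconnected. Both sides factor over the $g$-orbits of components. An orbit of length $l$ with representative $C$ contributes the corresponding expression for $(C,g^l)$, evaluated at $t^l$. So induction applies.

Now suppose $E$ is connected, and put $n=\rho(E)=r(E)+1$. We have $(S,w)\le E^i$ exactly when $0\le i-\|w\|\le r(E)-r(S)$. Multiply the Möbius recursion at $E^i$ by $t^i$ and sum over $i$. This gives
$$\sum_{gS=S}\frac{t^{\,n-r(S)}-1}{t-1}\,m_S(t)=0. \tag{3}$$
The coefficient of $m_E$ is $1$. So it suffices to show that the polynomials $\varepsilon_Sa_S$ satisfy (3). We use two involutions on FY monomials, of the kind used in [ANR].

*First involution.* Given an FY monomial of $S$, adjoin the components of $S$ to its nested set, with exponent $0$ if they were absent. Replace $m_G$ by $\delta(G)-1-m_G$ on the components, and by $\delta(G)-m_G$ on the other members. This involution commutes with $g$. By (2) it sends degree $d$ to $r(S)-d$. Hence
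$$t^{r(S)}a_S(1/t)=a_S(t). \tag{4}$$

*Second involution.* Put $\ell(t)=\sum_{gS=S}\varepsilon_Sa_S(t)$. Define the support of a monomial to be $F=\operatorname{cl}(\bigcup M)$, with closure taken in $E$. A fixed monomial has $g$-stable support. The FY monomials of $S$ with support $F$ depend only on $S\cap F$. If $F\ne E$, adding or removing one chosen $g$-orbit in $E\setminus F$ therefore cancels their contributions to $\ell$.

On monomials with support $E$, the involution $m_G\mapsto\delta_M(G)-m_G$ commutes with $g$ and sends degree $d$ to $n-d$, by (2). Thus $t^n\ell(1/t)=\ell(t)$. By (4), this says
$$\sum_{gS=S}(t^{\,n-r(S)}-1)\,\varepsilon_Sa_S(t)=0,$$
as required. ∎

## 3. Weighted nested complexes

Let $P=[\hat0,\hat1]$ be a maximal interval of $W_k$ with $E$ connected, or of $\Pi_k(\Gamma)$ with $\Gamma$ connected and $|V|\ge2$.

A *block* is an element of $P$ with exactly one component. In the bond poset, it is an element with exactly one nonsingleton part. Each $x\in P$ is determined by its set $\sigma_x$ of blocks, and
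$$[\hat0,x]\cong\prod_{b\in\sigma_x}[\hat0,b]. \tag{5}$$

Define $\mathcal K(P)$ to consist of the sets $\sigma$ of blocks other than $\hat1$ such that:

* their underlying sets are distinct, and any two are comparable or disjoint, so that $\sigma\cup\{\hat1\}$ is a rooted tree;
* for each $b\in\sigma\cup\{\hat1\}$, the set of children of $b$ equals $\sigma_y$ for some $y<b$.

Write $\operatorname{top}\sigma$ for the element $y$ belonging to $b=\hat1$. The following are immediate from (5).

**(a)** Deleting a block from a face gives a face and weakly lowers its top. So $\mathcal K(P)$ is a simplicial complex.

**(b)** If $\operatorname{top}\tau\le x<\hat1$, then $\tau\cup\sigma_x$ is a face with top $x$. In this situation, $\operatorname{top}\tau=x$ if and only if $\sigma_x\subseteq\tau$.

**(c)** The faces with top $x$ are the sets $\sigma_x\cup\tau$, where $\tau$ lies in the join of the complexes $\mathcal K([\hat0,b])$, $b\in\sigma_x$.

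The next lemma is a weighted form of a theorem of Feichtner and Müller [FM].

**Lemma 1.** The order complex of $\bar P=P\setminus\{\hat0,\hat1\}$ is obtained from $\mathcal K(P)$ by stellar subdivisions.

*Proof.* For an upper set $U\subseteq\bar P$, define a complex $\mathcal K_U$. Its faces are the formal disjoint unions $c\sqcup\sigma$, where $c$ is a chain in $U$, $\sigma\in\mathcal K(P)$, and $\operatorname{top}\sigma$ lies outside $U$ and below every member of $c$. Then $\mathcal K_\emptyset=\mathcal K(P)$, and $\mathcal K_{\bar P}$ is the order complex.

Let $x$ be maximal in $\bar P\setminus U$. By (a) and maximality, the faces of $\mathcal K_U$ containing $\sigma_x$ are those with $\operatorname{top}\sigma=x$. Subdivide at $\sigma_x$ and call the new vertex $x$. By (b), these faces are replaced by the faces $(c\cup\{x\})\sqcup\tau$ with $\operatorname{top}\tau<x$ and $c$ above $x$. The result is $\mathcal K_{U\cup\{x\}}$. ∎

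## 4. Shellability

We first treat a Segre product in the sense of Björner and Welker [BWe]. Our grading need not be strictly increasing.

Let $\mathcal A$ be a union-closed family of subsets of a nonempty finite set $X$, containing $\emptyset$ and $X$. Let $s:\mathcal A\to\mathbb N$ be weakly increasing with $s(\emptyset)=0$. Assume:

$(*)$ If $A\subsetneq T$ in $\mathcal A$, then $A\cup\{f\}\in\mathcal A$ for some $f\in T\setminus A$. If $s(A)<s(T)$, one can also require $s(A\cup\{f\})>s(A)$.

Write $|\omega|$ for the coordinate sum of $\omega$. Given $\nu\in\mathbb N^k$ with $|\nu|=s(X)$, put
$$Q=\{(A,\omega)\in\mathcal A\times\mathbb N^k:\ |\omega|=s(A),\ \omega\le\nu\},$$
with the product order. By $(*)$, $Q$ is bounded and graded, with rank function $|A|$.

**Lemma 2.** $Q$ is shellable.

*Proof.* By [BWa] it suffices to find a recursive atom ordering. Any order qualifies in length one. In greater length, each atom $a$ must satisfy two conditions:

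1. $[a,\hat1]$ has a recursive atom ordering that begins with the elements covering an atom earlier than $a$.
2. If $y>a$ lies above an earlier atom, then so does some $z$ with $a\lessdot z\le y$.

Regard vectors as multisets of colours $1,\dots,k$, with $\min\emptyset=\infty$ and $\max\emptyset=0$. Compare multisets of equal size lexicographically, as sorted words. Fix a total order on $X$. Given $J\subseteq X$ and $p\in\mathbb N$, list the atoms $(e,\omega)$ in three phases:

* Phase I: $e\in J$.
* Phase II: $e\notin J$ and $\min\omega<p$.
* Phase III: all the others.

Within a phase, order first by $e$ and then by $\omega$. For fixed $e$, the atoms $(e,\omega)$ then appear in lexicographic order. We prove by induction on $|X|$ that every such list is a recursive atom ordering.

Fix $a=(e,\omega)$. The following table defines a number $p'$ and a set $J'$ of elements $f\neq e$ with $\{f\}\in\mathcal A$.

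| Phase of $a$ | $f\in J'$ when | $p'$ |
|---|---|---|
| I | $f\in J$ and $f<e$ | $\max\omega$ |
| II | $f\in J$, or both $f<e$ and $s(f)>0$ | $\max\omega$ |
| III | $f\in J$ or $f<e$ | $\max(p,\max\omega)$ |

*Claim.* An element $y=(T,\tau)\ge a$ lies above an earlier atom if and only if $T\cap J'\ne\emptyset$ or $\min(\tau-\omega)<p'$.

Suppose $f\in T\cap J'$. Give $f$ the $s(f)$ smallest colours of $\tau$. This atom lies below $y$ and precedes $a$. When $a$ is in phase II, this uses $\min\tau\le\min\omega<p$.

Suppose $\min(\tau-\omega)<p'$. If $\omega\ne\emptyset$, then $p'=\max\omega$, and exchanging one colour gives an earlier atom $(e,\omega')\le y$. If $\omega=\emptyset$, then $a$ is in phase III and $\min\tau<p$. By $(*)$ there is $f\in T$ with $\{f\}\in\mathcal A$ and $s(f)>0$. Giving $f$ the smallest colours of $\tau$ produces an atom below $y$ in phase I or II.

Conversely, let $(f,\omega')\le y$ precede $a$. If $f=e$, then $\omega$ does not consist of the smallest colours of $\tau$, so $\min(\tau-\omega)<\max\omega\le p'$. If $f\ne e$ and $f\notin J'$, the table forces $(f,\omega')$ into phase II and $a$ into phase III. Then $\min\tau<p\le\min\omega$, so $\min(\tau-\omega)<p\le p'$. This proves the claim.

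The interval $[a,\hat1]$ is again a poset of the form $Q$, on $X\setminus e$, with grading $s(A\cup\{e\})-s(e)$ and top weight $\nu-\omega$. By the claim, its atoms that cover an atom earlier than $a$ are exactly those in phases I and II for $(J',p')$. Induction gives condition 1.

For condition 2, apply the claim to $y$. If $f\in T\cap J'$, take any $z\in[a,y]$ with underlying set $\{e,f\}$. Otherwise $\min(\tau-\omega)<p'$, so $s(e)<s(T)$. By $(*)$ there is a cover $z\le y$ of $a$ whose added colours include $\min(\tau-\omega)$. In both cases the claim shows that $z$ lies above an earlier atom. ∎

**Proof of Theorem B(1).** We use three standard facts. Intervals of shellable posets are shellable [B]. Joins of shellable complexes are shellable, and stellar subdivisions preserve shellability [PB, §2].

We may add the hyperedge $V$ to $H$, or add edges between the components of $\Gamma$. So it suffices to treat an interval $P$ as in Section 3. Put $\lambda(P)=|H|$ in the hypergraph case and $\lambda(P)=|V|-1$ in the bond case. By Lemma 1, it suffices to show that $\mathcal K(P)$ is shellable with all facets of size $\lambda(P)-1$. We use induction on $\lambda(P)$.

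Fix a vertex $v_0$, and call a block *rooted* if its vertex set contains $v_0$. Incomparable blocks in a face are vertex-disjoint, so the rooted blocks of a face form a chain. Let $x(\sigma)$ be the top of the subface of unrooted blocks of $\sigma$. By (a), this is an order-preserving function of $\sigma$.

Fix $x\in P$ with no rooted block. Let $\pi$ be the partition of $V$ into the vertex sets of its blocks and the remaining singletons. We describe the faces with $x(\sigma)=x$. In such a face, each block of $x$ is contained in, or vertex-disjoint from, each rooted block. The underlying sets of rooted blocks with this property correspond to the nonempty members of the following family $\mathcal A$.

* *Hypergraph case,* $x=(S,w)$. Let $X=H\setminus S$. Let $\mathcal A$ consist of the sets $A\subseteq X$ all of whose hyperedges are connected to $v_0$ in $S\cup A$. Let $s(A)$ count the parts of $\pi$ other than $\{v_0\}$ that meet a hyperedge of $A$. A rooted block $C$ corresponds to $C\setminus S$.
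* *Bond case.* Let $X=\pi\setminus\{\{v_0\}\}$. Let $\mathcal A$ consist of the sets of parts whose union with $v_0$ is connected, and put $s(A)=|A|$.

Both families are union-closed. To check $(*)$ when $s(A)<s(T)$, follow a path in $T$ from $v_0$ to a part not reached by $A$, and take its first step out of the parts reached by $A$. When $s(A)=s(T)$, any element of $T\setminus A$ works.

From the weight of a rooted block, subtract the weights of the blocks of $x$ that it contains. The result has coordinate sum $s(A)$. The face conditions at the rooted blocks and at $\hat1$ say exactly that these vectors are nonnegative and weakly increase along the chain. So the rooted blocks form an arbitrary chain in the proper part of a poset $Q_x$ as in Lemma 2.

By (c), the faces with $x(\sigma)=x$ are therefore the sets $\sigma_x\cup\tau$ with $\tau\in K_x$. Here $K_x$ is the join of the order complex of $\bar Q_x$ and the complexes $\mathcal K([\hat0,b])$, $b\in\sigma_x$. By Lemma 2 and induction, $K_x$ is shellable. If $\tau$ is a facet of $K_x$, then
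$$|\sigma_x\cup\tau|=\sum_{b\in\sigma_x}\lambda([\hat0,b])+|X|-1=\lambda(P)-1.$$

List the elements $x$ along a linear extension. For each $x$, list the sets $\sigma_x\cup\tau$ in a shelling order of $K_x$. A subface of $\sigma_x\cup\tau$ that omits a block of $\sigma_x$ has a smaller value of $x(\cdot)$, so it has already appeared. A subface containing $\sigma_x$ has value $x$, so it lies in no facet listed for an earlier element. It is new exactly when its part in $K_x$ is new.

At each step the new faces thus have a unique minimal member, so the list is a shelling. The number of spheres in $(\hat0,H^i)$ follows from Theorem A. ∎

## 5. Homology for polymatroids

**Proof of Theorem B(2).** Work over a field $\Bbbk$. Let $\mathcal N$ consist of the families $N\subseteq\mathcal C$ that contain $E$ and in which no union of two or more pairwise incomparable members is connected. Under reverse inclusion, $\mathcal N$ is the poset of nonempty faces of the nestohedron of $\mathcal C$. The face $N$ has dimension $|E|-|N|$ [P, Thm. 7.4].

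*Step 1: the chain complex.* The members of $\mathcal N$ are exactly the trees underlying the sets $\sigma\cup\{\hat1\}$ of Section 3. Put
$$d_N(C)=r(C)-\sum_{C'\text{ child of }C}r(C').$$
A weighting of $N$ is determined by its increments $w(C)-\sum w(C')$. These are arbitrary vectors in $\mathbb N^2$ with sums $d_N(C)$.

So the weightings index the monomial basis of the space $\mathcal F(N)$ of polynomials that are homogeneous of degree $d_N(C)$ in a pair of variables $(x_C,y_C)$, for each $C\in N$. Deleting $C\neq E$ corresponds to the map $\mathcal F(N)\to\mathcal F(N\setminus\{C\})$ that replaces the variables of $C$ by those of its parent. Write $f|_{N'}$ for the image of $f$ under the composite map to $\mathcal F(N')$.

The direct sum over $i$ of the reduced chain complexes of $\mathcal K([\hat0,E^i])$ is then $\bigoplus_N\mathcal F(N)$. The summand $\mathcal F(N)$ lies in degree $|N|-2$, and the differential is the signed sum of the deletion maps. By Lemma 1 this complex computes the homology we want.

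*Step 2: passing to flats.* Let $\bar N=\{\operatorname{cl}C:C\in N\}$. Incomparable members of $N$ have incomparable closures, since otherwise their union would be connected. Also $\bar N\in\mathcal N$, because connectedness depends only on closure.

Members of $N$ with the same closure form a path in the tree. All of them except the lowest have exactly one child and $d_N=0$. Hence $\mathcal F(N)=\mathcal F(\bar N)$, compatibly with the deletion maps.

*Step 3: splitting $\mathcal F$.* Let $M\in\mathcal N$ consist of flats. Let $T(M)\subseteq\mathcal F(M)$ be the common kernel of all deletion maps.

A multihomogeneous polynomial is killed by deleting $G$, with parent $G'$, exactly when it is divisible by $x_Gy_{G'}-y_Gx_{G'}$. These determinants are pairwise coprime. Let $\deg G$ be the number of neighbours of $G$ in the tree $M$. By (2),
$$d_M(G)=\delta_M(G)-1+\#\{\text{children of }G\}\ \ge\ \deg G-1.$$
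Dividing by the product of the determinants therefore gives
$$\dim T(M)=\prod_{G\in M}(d_M(G)-\deg G+1).$$

Now expand $\dim\mathcal F(M)=\prod(d_M(G)+1)$ by applying the identity $(a+1)(b+1)=ab+(a+b+1)$ to each edge of the tree in turn. The first term keeps the edge and lowers the labels $a,b$ at its ends by one. The second contracts the edge and adds the labels. The result is
$$\dim\mathcal F(M)=\sum_{E\in M'\subseteq M}\dim T(M'). \tag{6}$$

Choose linear projections $p_M:\mathcal F(M)\to T(M)$, and consider
$$\mathcal F(M)\longrightarrow\bigoplus_{E\in M'\subseteq M}T(M'),\qquad f\longmapsto\big(p_{M'}(f|_{M'})\big)_{M'}.$$
If $f\ne0$ and $M'$ is minimal with $f|_{M'}\ne0$, then $f|_{M'}\in T(M')$. So the map is injective, and by (6) it is bijective. It turns the deletion maps into coordinate projections.

Consequently our complex is a direct sum, over $M$, of $T(M)$ tensored with the cellular cochain complex of
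$$Y_M=\{N\in\mathcal N:\bar N\supseteq M\}.$$
This is a subcomplex of the nestohedron. Cochain degree $0$ corresponds to $|N|=|E|$, that is, to homological degree $|E|-2$. It remains to show that $Y_M$ is contractible.

*Step 4: contractibility.* Comparable order-preserving maps are homotopic. So the map $N\mapsto\{C\in N:\operatorname{cl}C\in M\}$ is a deformation retraction of the poset $Y_M$ onto $Y_0=\{N:\bar N=M\}$.

List $M$ as $G_1,\dots,G_m$, with parents before children. Let $Y_j$ consist of those $N\in Y_0$ in which, for each $l\le j$, the only member with closure $G_l$ is $G_l$ itself.

Take $N\in Y_{j-1}$ and $C\in N$. If $\operatorname{cl}C\subseteq G_j$, then $C\subseteq G_j$. If $\operatorname{cl}C\supsetneq G_j$, then $C=\operatorname{cl}C\supseteq G_j$. So an antichain in $N\cup\{G_j\}$ has pairwise incomparable closures in $M$. It follows that $N\cup\{G_j\}\in Y_{j-1}$.

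Adjoining $G_j$, and then deleting the other members with closure $G_j$, gives a deformation retraction of $Y_{j-1}$ onto $Y_j$. Finally, $Y_m=\{M\}$. ∎

**Proof of Theorem B(3).** A chain fixed by $g$ is fixed pointwise. The Hopf trace formula and Hall's theorem therefore give
$$\mu^g(\hat0,E^i)=\sum_j(-1)^j\operatorname{tr}(g\mid\widetilde H_j).$$
By parts 1 and 2, only $j=|E|-2$ contributes. By Theorem A, the trace in that degree is
$$(-1)^{|E|-\operatorname{cyc}(g)}\operatorname{tr}(g\mid A^i)=\operatorname{sgn}_E(g)\operatorname{tr}(g\mid A^i).$$
Rational representations with equal characters are isomorphic. ∎

## 6. Proof of Theorem C

Write $\mathsf h_d$ and $\mathsf e_d$ for the complete and elementary symmetric functions. Both $\Phi$ and $\Psi$ are multiplicative over components and equal $1$ on a single vertex. So assume that $H$ and $\Gamma$ are connected and $|V|\ge2$.

For a building set $\mathcal B$ on $V$, let $L(\mathcal B)$ be the poset of partitions of $V$ into members of $\mathcal B$. It is bounded, with the partition into components at the top. Write $\mu_L$ for its Möbius function. For $\pi\in L(\mathcal B)$, let $\mathcal B/\pi$ be the building set on $\pi$ formed by the sets of parts whose union is in $\mathcal B$. Restrictions and quotients of graphical building sets are graphical, and those of flag building sets are flag.

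### 6.1 Two recurrences

The Möbius recursion in $\Pi_k(\Gamma)$ gives, as in [GW],
$$\Psi_\Gamma=\sum_{\pi<\hat1}(-1)^{|\pi|}\,\mathsf h_{|\pi|-1}\prod_{B\in\pi}\Psi_{\Gamma|_B}, \tag{7}$$
where $\pi$ ranges over $L(\mathcal B(\Gamma))$.

**Lemma 3.** With $\pi$ ranging over $L(\mathcal B(H))$,
$$\Phi_H=\sum_{\pi<\hat1}-\mu_L(\pi,\hat1)\,\mathsf h_{|\pi|-1}\prod_{B\in\pi}\Phi_{H|_B}. \tag{8}$$
In particular, $\Phi_H$ depends only on $\mathcal B(H)$.

*Proof.* Regard each $S\subseteq H$ as a hypergraph on $V$, with $\kappa(S)$ components including isolated vertices. Put $L_S=L(\mathcal B(S))$. Let $S|\pi$ be the set of hyperedges of $S$ lying inside a part of $\pi$. Define
$$\theta_S(y)=\sum_{\pi\in L_S}\mu_{L_S}(\pi,\hat1)\,y^{|\pi|-1}\,\Phi_{S|\pi}.$$
For $\pi\in L_S$, the poset $L_{S|\pi}$ is the interval $[\hat0,\pi]$ of $L_S$. Möbius inversion gives
$$y^{\kappa(S)-1}\Phi_S=\sum_{\pi\in L_S}\theta_{S|\pi}(y).$$

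Multiply by $(-1)^{|S|}$ and sum over $S\subseteq H$. If $\pi\ne\{V\}$, some hyperedge of $H$ lies in no part of $\pi$. Adding or removing it changes neither $S|\pi$ nor the condition $\pi\in L_S$. So these terms cancel, leaving
$$\sum_{S\subseteq H}(-1)^{|S|}y^{\kappa(S)-1}\Phi_S=\sum_{S\subseteq H,\ \kappa(S)=1}(-1)^{|S|}\theta_S(y).$$

Apply the linear map $y^d\mapsto\mathsf h_d$. The left side becomes zero, by the Möbius recursion in $W_k$. By induction on $|H|$, the terms on the right with $S\ne H$ become zero. Hence $\theta_H$ also maps to zero, which is (8). ∎

### 6.2 Expanding along a root

Fix $v_0\in V$. Let $Z$ stand for $\Psi$ or $\Phi$, indexed by the building set $\mathcal B$. Apply (7) or (8) repeatedly, each time only to the factor containing $v_0$. Collecting terms gives
$$Z_{\mathcal B}=\sum_{\pi\in L(\mathcal B),\ \{v_0\}\in\pi}R(\mathcal B/\pi)\prod_{B\in\pi}Z_{\mathcal B|_B}. \tag{9}$$
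Here, for a connected building set $\mathcal B$ on $V$ with root $v_0$,
$$R(\mathcal B)=\sum_{\substack{\{v_0\}=B_0\subsetneq\dots\subsetneq B_l=V\\ B_j\in\mathcal B}}\ \prod_{j=1}^l\epsilon(B_{j-1},B_j)\,\mathsf h_{|B_j\setminus B_{j-1}|}. \tag{10}$$
For $\Psi$ we have $\epsilon(B,B')=(-1)^{|B'\setminus B|-1}$. For $\Phi$ we have $\epsilon(B,B')=-\mu_L(B,B')$, where $B$ is identified with the partition into $B$ and singletons.

By (9) and induction on $|V|$, it suffices to prove each positivity statement for $R$.

Put $m=|V|-1$. The *steps* of a chain in (10) are the sets $B_j\setminus B_{j-1}$. Its *cut set* is $\{|B_j|-1:0<j<l\}\subseteq[m-1]$. For $U\subseteq[m-1]$, let $\mathsf h_U$ and $\mathsf e_U$ be the products indexed by the composition of $m$ with partial sums $U$. The ribbon Schur function
$$\mathsf r_U=\sum_{T\subseteq U}(-1)^{|U\setminus T|}\mathsf h_T$$
is a skew Schur function, so it is Schur positive. We have
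$$\sum_{U\supseteq D}(-1)^{m-1-|U|}\mathsf h_U=\mathsf e_D,\qquad \sum_{U\supseteq D}\mathsf r_U=\mathsf e_{[m-1]\setminus D}. \tag{11}$$
The first identity is the expansion of each $\mathsf e_d$ in complete symmetric functions. The second follows from the first by collecting the coefficient of $\mathsf h_T$.

A *search order* is an ordering $w_1,\dots,w_m$ of $V\setminus v_0$ such that every set $B^j=\{v_0,w_1,\dots,w_j\}$ lies in $\mathcal B$. A vertex $u$ is *available* at time $j$ if $B^j\cup\{u\}\in\mathcal B$. It then stays available. Let $a(u)$ be the first such time. Fix a total order on $V$.

We will count chains by descent sets of search orders, as is done for Rees products in [LSW]. Growing a graph from a root also appears in Lyskov's normal forms for contractads [L].

### 6.3 Bond posets

Let $\mathcal B$ be graphical. In a search order $w$, give $u$ the key $(a(u),u)$, and compare keys lexicographically. Let $D(w)$ be the descent set of the sequence of keys.

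*Each chain in (10) refines to exactly one search order whose keys increase within each step.* Indeed, suppose $w_1,\dots,w_j$ have been chosen. By connectivity, some remaining vertex of the current step is available. The available vertices have $a(u)\le j$, and their keys are already determined. The others will have $a(u)>j$. So the remaining vertex of least key is determined and is available. It can and must be placed next.

Thus chains with cut set $U$ correspond bijectively to search orders with $D(w)\subseteq U$. By (11),
$$R(\mathcal B)=\sum_w\sum_{U\supseteq D(w)}(-1)^{m-1-|U|}\mathsf h_U=\sum_w\mathsf e_{D(w)}.$$
This proves Theorem C(1).

### 6.4 Arbitrary hypergraphs

Call a vertex set *independent* if it contains no nonsingleton member of $\mathcal B$. Call a chain independent if all its steps are.

Let $B\subsetneq B''$ be members of $\mathcal B$ containing $v_0$. In the identity $\sum_{\pi\in[B,B'']}\mu_L(B,\pi)=0$, group the terms by the part $B'$ containing $v_0$. The other parts inside $B''$ form an arbitrary $\pi'\in L(\mathcal B|_{B''\setminus B'})$, and
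$$\mu_L(B,\pi)=\mu_L(B,B')\,\mu(\hat0,\pi').$$
The sum of $\mu(\hat0,\pi')$ over this bounded poset is $1$ if the poset has one element, and $0$ otherwise. It has one element exactly when $B''\setminus B'$ is independent.

Consider the incidence algebra of the members of $\mathcal B$ containing $v_0$. We have shown that in this algebra $\mu_L$ is inverse to the indicator function of pairs with independent difference. Expanding the inverse shows that $-\mu_L(B,B')$ is the sum of $(-1)^{l-1}$ over the independent chains from $B$ to $B'$, where $l$ is the number of steps.

Substitute this into (10). An independent chain with cut set $U$ appears once for each coarsening $T\subseteq U$, with coefficient $(-1)^{|U\setminus T|}\mathsf h_T$. Hence
$$R(\mathcal B)=\sum_{\text{independent chains}}\mathsf r_{\text{cut set}}. \tag{12}$$
With Lemma 3, this proves Theorem C(2).

### 6.5 Flag hypergraphs

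Let $\mathcal B$ be flag, and call its two-element members *edges*. By flagness, a set is independent exactly when it contains no edge.

In a search order $w$, let $\operatorname{ht}(u)$ be the greatest number of edges in a path in $V\setminus v_0$ that ends at $u$ and whose vertices occur in order in $w$. Give $u$ the key $(-\operatorname{ht}(u),a(u),u)$. Let $D'(w)$ be the descent set of these keys.

*Independent chains with cut set $U$ correspond bijectively to search orders with $D'(w)\subseteq U$.*

Suppose $D'(w)\subseteq U$, and cut $w$ at $U$. Heights weakly decrease within each step. An edge from an earlier vertex to a later one forces a strict increase in height. So no step contains an edge, and the chain is independent.

Conversely, take an independent chain. No edge lies within a step, so all refinements of the chain give the same heights. Suppose a prefix of the search order has been chosen, and consider the remaining vertices of the current step.

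* A vertex of positive height has a neighbour in an earlier step, so it is available.
* If all remaining vertices have height zero, apply flagness to the partition of the next set of the chain into the current prefix, including $v_0$, and singletons. Two of these pieces have their union in $\mathcal B$. By independence, one of them is the prefix. So some remaining vertex is available.

As in §6.3, the remaining vertex of least key is therefore determined and available. So there is exactly one refinement whose keys increase within steps. This proves the correspondence.

By (12) and (11),
$$R(\mathcal B)=\sum_w\sum_{U\supseteq D'(w)}\mathsf r_U=\sum_w\mathsf e_{[m-1]\setminus D'(w)}.$$
This proves Theorem C(3). ∎

**Example.** For the four-cycle, the smallest nonchordal graph, the formulas give
$$\Psi=3\mathsf e_1^3+6\mathsf e_2\mathsf e_1+\mathsf e_3,\qquad \Phi=\mathsf e_1^3+6\mathsf e_2\mathsf e_1+3\mathsf e_3 .$$
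The second specializes to $1+9t+9t^2+t^3$, the $h$-polynomial of the cyclohedron. For the running example $H=\{13,23,124\}$ of [ACG], rooting at $4$ gives $\Phi_H=\mathsf e_1^3+\mathsf e_2\mathsf e_1+s_{21}$. This specializes to $1+5t+5t^2+t^3$, as in [ACG].
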